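\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\title{Entropic Stochastic Resonance of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{ESR of arbitrary shape}

\shortauthor{}
\institute{}

\pacs{02.50.Ey}{Stochastic processes}
\pacs{05.40.-a}{Brownian motion}
\pacs{05.10.Gg}{Stochastic analysis methods}

\abstract{The spectral amplification of a biased Brownian particle in a double
cavity is known to peak at two noise strengths. We prove that confinement can
produce any number of peaks, and indeed any resonance curve. The amplification
never exceeds that of a free particle. Every continuous curve below this
ceiling, on any finite range of positive noise strengths, is reproduced to
arbitrary accuracy by an explicit mirror-symmetric channel. The proof concerns
the full two-dimensional dynamics at finite driving amplitude and frequency.
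For weak, slow signals two chambers suffice, as does a single chamber whose free
energy has neither a barrier nor an inflection point. We also show that, in
linear response, the largest number of peaks of given contrast that a cavity
can support grows as the square root of its length.}

\begin{document}

\maketitle

A noisy system displays stochastic resonance (SR) when its response to a
periodic signal is largest at a nonzero noise level \cite{gammaitoni}. In small
systems uneven walls can take over the role of the energetic potential, which
leads to entropic stochastic resonance (ESR) \cite{Burada_PRL,Burada_EPJB}.
Burada {\it et al.} \cite{DoubleESR} found numerically that, under a
longitudinal bias, the spectral amplification in a double cavity has {\it two}
peaks, provided that the signal is weak and its frequency moderate. They
attributed one peak to hopping between the chambers and the other to an
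inflection point of the free energy. Later work has dealt with sharply
partitioned cavities \cite{Ghosh_PRL,Ghosh_PRE}, asymmetric ones
\cite{Asymmetric} and colloidal experiments \cite{Zhu}. For energetic forces,
Vilar and Rub\'i \cite{Vilar} had already shown that a discrete scale
invariance yields infinitely many maxima of the signal-to-noise ratio, and they
reported from simulations that any finite number can occur. To our knowledge,
it has not been determined which resonance curves a cavity can produce, or how
many peaks fit into a cavity of given size.

In this Letter we answer both questions for the model of ref.~\cite{DoubleESR}.
First, we show that the response of a free particle is an upper bound, and that
{\it every} continuous curve below it can be approximated. Thus the number,
positions, heights and widths of the peaks can all be prescribed, even for
signals stronger than the bias. Second, for weak, slow signals the same freedom
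exists with only one bottleneck, or with none. Finally, we bound the slope of
the linear-response curve for all cavities in all dimensions. It follows that
$N$ pronounced peaks need a length of order $N^2$, and our construction attains
this order. All results are analytical, and the reduction to one dimension is
derived with error bounds.

In the dimensionless units of ref.~\cite{DoubleESR} the particle obeys
\begin{align}
  \label{eq:langevin}
  \frac{\mathrm{d}\bm{r}}{\mathrm{d}t}
  = [F_\mathrm{b}+F(t)]\,\bm{e_x}+\sqrt{D}\,\bm{\xi}(t)\,.
\end{align}
Here $F_\mathrm{b}$ is the bias, $F(t)=A\cos\Omega t$ the signal, $D$ the noise
strength, and $\bm{\xi}$ a Gaussian white noise with
$\langle\xi_i(t)\xi_j(t')\rangle=2\delta_{ij}\delta(t-t')$. The walls are
reflecting. By a {\it cavity} we mean a bounded, connected region with
Lipschitz boundary, in any dimension. A {\it channel} is a planar cavity
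$|x|<L$, $|y|<w(x)$, with $w$ even and positive. It is mirror symmetric about
both axes and contains no energetic barrier.

We fix $F_\mathrm{b}>0$ and an arbitrary working range
\begin{align}
  \label{eq:range}
  D_1\le D\le D_2,\quad 0<A\le A_1,\quad \Omega_1\le\Omega\le\Omega_2,
\end{align}
with $0<D_1<D_2$ and $\Omega_1>0$, and we write $\beta=F_\mathrm{b}/D$. Let
$g(D)$ be the desired response amplitude in units of the free amplitude
$A/\Omega$. For now $g$ is smooth and $0<g<1$. Choose a smooth even function
$\hat m$ with values in $(0,1)$ such that $\hat m(F_\mathrm{b}/D)=g(D)$. Put
$\Lambda=1+\max|\hat m'/\hat m|$, with the maximum taken over
$[0,2F_\mathrm{b}/D_1]$. Our channel is
\begin{align}
  \label{eq:shape}
  w(x)&=\frac{e^{-x^2/2\sigma^2}}{k^2\,p(x)}\,, &
  p(x)&=1+a(x)\cos kx\,,\\
  \label{eq:depth}
  a(x)&=\sqrt{1-m(x)^2}\,, & m(x)&=\hat m(x/\sigma^2)\,,
\end{align}
where $\sigma\ge\Lambda$, $L=2\sigma^2F_\mathrm{b}/D_1$, and $k$ is a large
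integer multiple of $2\pi/L$.

The idea is as follows. The bias and the Gaussian envelope hold the particle
within a distance of order $\sigma$ of the point $x_D=\beta\sigma^2\le L/2$.
The noise strength therefore selects the part of the channel that is visited,
and the depth $a$ of the ripples sets the mobility there. In a related way, the
noise level selects the relaxation time in ref.~\cite{Vilar}.

{\bf Reduction of dimensionality. -- }
We start with facts that hold in every cavity. The Fokker-Planck equation of
eq.~\eqref{eq:langevin} has a unique normalized time-periodic solution
$P(\bm r,t)>0$, which is approached at long times. This is the asymptotic state
used in the theory of SR \cite{Jung91}. We write $\langle\cdot\rangle$ for
averages over $P$, an overbar for the average over one period, and
$\langle\cdot\rangle_0$ for averages over the equilibrium density
$P_0\propto e^{\beta x}$. With $\rho=P/P_0$, the probability current is
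$\bm vP$, where
\begin{align}
  \label{eq:uv}
  \bm v=F(t)\,\bm{e_x}-\bm u\,,\qquad \bm u=D\,\nabla\ln\rho\,.
\end{align}
Since no current crosses the walls, any observable $h(\bm r)$ satisfies
\begin{align}
  \label{eq:weak}
  \frac{\mathrm d}{\mathrm dt}\langle h\rangle
  =\langle\bm v\cdot\nabla h\rangle\,.
\end{align}
In the same way
$D\,\mathrm d\langle\ln\rho\rangle/\mathrm dt=\langle\bm u\cdot\bm v\rangle$,
and this averages to zero over a period. Squaring $\bm u+\bm v=F\bm{e_x}$
therefore gives
\begin{align}
  \label{eq:pyth}
  \overline{\langle \bm u^2\rangle}+\overline{\langle \bm v^2\rangle}=A^2/2\,.
\end{align}

Now consider the channel \eqref{eq:shape}. In this section and the next,
constants implied by $O(\cdot)$ may depend on $\sigma$, $\hat m$,
$F_\mathrm{b}$ and the limits in eq.~\eqref{eq:range}, but not on $k$, $D$, $A$
or $\Omega$. For functions of time, $O(\cdot)$ bounds the root mean square over
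a period. Note that $w=O(k^{-2})$ and $w'=O(k^{-1})$. We need three estimates.

(i) For every bounded observable,
\begin{align}
  \label{eq:bounded}
  \langle h\rangle=\langle h\rangle_0+O(A\sup|h|)\,.
\end{align}
To see this, use the coordinates $x$ and $\zeta=y/w(x)$. They map the channel
onto a fixed rectangle, on which the equilibrium density has positive upper and
lower bounds independent of $k$. The coordinate derivatives,
$\partial_x+\zeta w'\partial_y$ and $w\,\partial_y$, have bounded coefficients.
The Poincar\'e inequality of the rectangle thus gives
\begin{align*}
  1-\langle\sqrt\rho\,\rangle_0^2
  \le K\langle|\nabla\sqrt\rho\,|^2\rangle_0
  =K\langle \bm u^2\rangle/4D^2\,,
\end{align*}
with $K$ independent of $k$. The Cauchy-Schwarz inequality, applied to
$\rho-1=(\sqrt\rho-1)(\sqrt\rho+1)$, gives
$\langle|\rho-1|\rangle_0^2\le4(1-\langle\sqrt\rho\,\rangle_0^2)$. Equation
\eqref{eq:bounded} now follows from eq.~\eqref{eq:pyth}.

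(ii) For any smooth $\psi(x)$, the vector field $\bm b=p\psi\,(1,\,yw'/w)$ is
tangent to the walls $y=\pm w$. By eq.~\eqref{eq:shape},
\begin{align*}
  \nabla\cdot\bm b+\beta b_x=p\,(\psi'-z\psi)\,,\qquad z=(x-x_D)/\sigma^2\,.
\end{align*}
We integrate $P\bm u\cdot\bm b=D(\nabla P-\beta P\bm{e_x})\cdot\bm b$ by parts.
Using $b_y=O(\sup|\psi|/k)$ and eq.~\eqref{eq:pyth}, we find
\begin{align}
  \label{eq:parts}
  \langle p\psi u_x\rangle={}&-D\langle p\,(\psi'-z\psi)\rangle+E
  \nonumber\\
  &+O(A\sup|\psi|/k)\,.
\end{align}
Here $E$ is the outward flux of $DP\bm b$ through the two end walls. It
vanishes if $\psi(\pm L)=0$, and it is nonnegative if $\psi(-L)\le0\le\psi(L)$.

(iii) For a smooth function $h(x)$ that does not depend on $k$,
\begin{align}
  \label{eq:average}
  \langle ph\rangle=\langle mh\rangle+c+O(A/k)\,.
\end{align}
Here and below $c$ stands for a time-independent quantity of size $O(1/k)$, and
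the constants depend on $h$ through $\sup(|h|+|h'|)$. For the proof, let
\begin{align*}
  B(x,\theta)=h(x)\int_0^\theta
  \left[1-\frac{m(x)}{1+a(x)\cos\theta'}\right]\mathrm d\theta'\,.
\end{align*}
The mean of $(1+a\cos\theta)^{-1}$ over a cycle is $(1-a^2)^{-1/2}=1/m$, so $B$
is $2\pi$-periodic in $\theta$. Hence $\psi=B(x,kx)/k$ is $O(1/k)$ and vanishes
at $\pm L$. It satisfies $p(\psi'-z\psi)=(p-m)h+R/k$, where
$R=p\,(\partial_xB-zB)|_{\theta=kx}$ is bounded. For this $\psi$ the left side
of eq.~\eqref{eq:parts} is $O(A/k)$, and therefore
$\langle(p-m)h\rangle=-\langle R\rangle/k+O(A/k)$. Applying
eq.~\eqref{eq:bounded} to $R$ proves eq.~\eqref{eq:average}.

Now let $\Phi(x)$ be smooth and independent of $k$, and put $\psi=\Phi'$. We
apply eq.~\eqref{eq:weak} to $\Phi+k^{-1}a\psi\sin kx$, whose derivative is
$p\psi+O(1/k)$. The right side becomes
$F\langle p\psi\rangle-\langle p\psi u_x\rangle+O(A/k)$. Equations
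\eqref{eq:parts} and \eqref{eq:average} then yield
\begin{align}
  \label{eq:reduced}
  \frac{\mathrm d}{\mathrm dt}\big[\langle\Phi\rangle+r(t)\big]
  ={}&F\langle m\psi\rangle+D\langle m\,(\psi'-z\psi)\rangle\nonumber\\
  &-E+c+O(A/k)\,.
\end{align}
Here $r(t)$ is the deviation of $k^{-1}\langle a\psi\sin kx\rangle$ from its
equilibrium value. It is periodic, and it is $O(A/k)$ by
eq.~\eqref{eq:bounded}.

Equation \eqref{eq:reduced} describes one-dimensional motion with the local
mobility $m(x)$. This is the value expected from the Fick-Jacobs equation
\cite{Zwanzig,Reguera_PRE} and the Lifson-Jackson formula \cite{Lifson}, and
oscillating test functions are a standard tool of homogenization theory
\cite{BLP}. What matters here is that all time-dependent errors are
proportional to $A$. Weak and strong signals can thus be treated together.

{\bf Spectral amplification. -- }
The first harmonic $M_1=\overline{\langle x\rangle e^{-i\Omega t}}$ defines the
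spectral amplification $\eta=(2|M_1|/A)^2$ \cite{Jung91}. We shall use the
complex mobility $\mu$ and its modulus,
\begin{align}
  \label{eq:gain}
  \mu=2i\Omega M_1/A\,,\qquad G=|\mu|=\Omega\sqrt\eta\,.
\end{align}
A free particle has $\mu=1$. The first Fourier coefficient of a real function
is at most $1/\sqrt2$ times its root mean square. Hence eqs.~\eqref{eq:weak}
and \eqref{eq:pyth} imply
\begin{align}
  \label{eq:harmonic}
  \big|\,\overline{\langle h\rangle e^{-i\Omega t}}\,\big|
  \le\frac{A}{2\Omega}\,\sup|\nabla h|\,.
\end{align}
For $h=x$ this gives, in every cavity and at every amplitude,
\begin{align}
  \label{eq:ceiling}
  G\le1\,,\qquad\text{i.e.,}\qquad \eta\le1/\Omega^2\,.
\end{align}
This ceiling is an instance of the known bounds on currents in terms of
dissipation \cite{Dechant}. We now show that it is the only restriction. Below,
$C$ denotes constants that depend only on $F_\mathrm{b}$ and the limits in
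eq.~\eqref{eq:range}, and in particular not on $g$ or $\sigma$.

We first bound the spread $s^2=\overline{\langle(x-x_D)^2\rangle}$. Take
$\psi=(x-x_D)/m$ in eq.~\eqref{eq:reduced}, so that $E\ge0$. The average over a
period gives
\begin{align*}
  \frac{s^2}{\sigma^2}\le1+\frac{\overline{F\langle x\rangle}}{D}
  -\overline{\Big\langle(x-x_D)\frac{m'}{m}\Big\rangle}+O(1/k)\,.
\end{align*}
By eq.~\eqref{eq:harmonic} the second term is at most $A^2/(2D\Omega)$. The
third is at most $s\Lambda/\sigma^2\le s/\sigma$ in modulus. For large $k$ it
follows that
\begin{align}
  \label{eq:spread}
  s\le C\sigma\,.
\end{align}

Next take $\psi=(L^2-x^2)/(L^2-x_D^2)$. Then $E=0$, $\psi(x_D)=1$ and
$m(x_D)\psi(x_D)=g(D)$. Since $x_D\le L/2$, the functions $\psi$, $m\psi$ and
$m(\psi'-z\psi)$ all have slopes bounded by $C\Lambda/\sigma^2$. Together with
eqs.~\eqref{eq:weak} and \eqref{eq:pyth}, this gives
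\begin{align*}
  \overline{\Big|\frac{\mathrm d}{\mathrm dt}\langle x-\Phi\rangle\Big|}
  =\overline{|\langle(1-\psi)v_x\rangle|}&\le CA\Lambda s/\sigma^2\,,\\
  \overline{|\langle m\psi\rangle-g(D)|}&\le C\Lambda s/\sigma^2\,.
\end{align*}
Multiply eq.~\eqref{eq:reduced} by $(2/A)e^{-i\Omega t}$ and average over a
period. Up to errors $C\Lambda s/\sigma^2+O(1/k)$, the left side gives $\mu$
and the first term on the right gives $g(D)$. The second term on the right
contributes at most $C\Lambda/\sigma^2$, by eq.~\eqref{eq:harmonic}. The
constant $c$ drops out. With eq.~\eqref{eq:spread} we obtain
\begin{align}
  \label{eq:main}
  |\mu-g(D)|\le C\Lambda/\sigma+O(1/k)
\end{align}
throughout the range \eqref{eq:range}.

The right side is made small by choosing first $\sigma$ and then $k$ large.
Moreover, every continuous function with values in $[0,1]$ is a uniform limit
of smooth ones with values in $(0,1)$. This proves our main result.

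{\it For every continuous $g:[D_1,D_2]\to[0,1]$ and every $\varepsilon>0$ there
is a channel of the form \eqref{eq:shape} whose exact two-dimensional response
satisfies
\begin{align}
  \label{eq:universal}
  \big|\,\Omega\sqrt{\eta(D,A,\Omega)}-g(D)\,\big|<\varepsilon
\end{align}
for all $D$, $A$ and $\Omega$ in the range \eqref{eq:range}.}

In view of eq.~\eqref{eq:ceiling}, no other curve can be approximated
uniformly, so the characterization is complete. A target with $N$ strict maxima
yields at least $N$ peaks, as close as desired to prescribed positions and
heights. One channel serves the whole range \eqref{eq:range}. This includes
amplitudes $A>F_\mathrm{b}$, at which the double peak of ref.~\cite{DoubleESR}
is lost.

{\bf Linear response. -- }
The rest of this Letter concerns the limit $A\to0$, in which
eq.~\eqref{eq:main} still holds because it is uniform in $A$. In an arbitrary
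cavity, write
$\rho=1+(A/D)\,\mathrm{Re}[\phi(\bm r)e^{i\Omega t}]+O(A^2)$. We use the
notation
\begin{align*}
  \omega=\Omega/D\,,\quad \bm q=\bm{e_x}-\nabla\phi\,,\quad
  \tilde x=x-\langle x\rangle_0\,,
\end{align*}
and $\|h\|^2=\langle|h|^2\rangle_0$. To first order, eq.~\eqref{eq:weak} reads
\begin{align}
  \label{eq:linear}
  i\omega\langle\phi h\rangle_0=\langle\bm q\cdot\nabla h\rangle_0
\end{align}
for all $h$ with square-integrable gradient. By the Lax-Milgram lemma this
problem has a unique solution, which depends smoothly on $\beta$ and
$\omega>0$. The choice $h=1$ gives $\langle\phi\rangle_0=0$. The choices
$h=\tilde x$ and $h=\tilde x-\phi^*$ give
\begin{align}
  \label{eq:mu}
  \mu=\langle q_x\rangle_0=i\omega\langle\phi\tilde x\rangle_0
  =\|\bm q\|^2+i\omega\|\phi\|^2\,.
\end{align}
The imaginary parts show that
$\|\phi\|^2=\mathrm{Re}\langle\phi\tilde x\rangle_0$. Consequently
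\begin{align}
  \label{eq:norms}
  \|\bm q\|^2\le G\le1\,,\quad \|\phi\|^2\le1/\omega\,,\quad
  \|\phi\|\le\|\tilde x\|\,.
\end{align}

{\bf One and two chambers. -- }
The channel \eqref{eq:shape} has many constrictions. For slow signals they are
not needed, because the curvature of the envelope can encode the target. Let
$g$ again be smooth with $0<g<1$. Choose a smooth odd function $Y(\beta)$,
linear near the origin, with $Y'>0$ and
\begin{align}
  \label{eq:design}
  Y'(F_\mathrm{b}/D)=\frac{D\,g(D)}{\sqrt{1-g(D)^2}}
\end{align}
for $D_1\le D\le D_2$. Let $U(X)$ be the even function with $U(0)=0$ whose
derivative is the inverse function of $Y$. Then $U\ge0$ and $U''>0$. We take
\begin{align}
  \label{eq:smooth}
  w(x)=\Omega\,e^{-U(\Omega x)/\Omega}\,,\qquad
  L=Y(2F_\mathrm{b}/D_1)/\Omega\,.
\end{align}
In this section $O(\cdot)$ refers to $\Omega\to0$, uniformly in
$D\in[D_1,D_2]$. In particular, $w'=O(\Omega)$.

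The equilibrium density of $X=\Omega x$ is proportional to
$\exp\{-[U(X)-\beta X]/\Omega\}$. The function $U-\beta X$ is smallest at the
interior point $X_D=Y(\beta)$. Its excess over this minimum lies between two
positive multiples of $(X-X_D)^2$. Comparison with Gaussian integrals therefore
gives
\begin{align}
  \label{eq:laplace}
  \|(X-X_D)^2\|=O(\Omega)\,.
\end{align}
Let $\psi(X)$ be a fixed smooth function that vanishes at both ends of the
channel and equals one on a neighborhood of all the points $X_D$. The field
$\bm b=\psi\,(1,\,yw'/w)$ has no flux through any wall, so integration by parts
gives
\begin{align}
  \label{eq:parts2}
  \langle\bm b\cdot\nabla\phi\rangle_0
  =\big\langle\phi\,[(U'-\beta)\psi-\Omega\psi']\big\rangle_0\,.
\end{align}
By eq.~\eqref{eq:laplace}, $\|\bm b-\bm{e_x}\|=O(\Omega)$. Since
$\|\nabla\phi\|\le2$, the left side is $1-\mu+O(\Omega)$. The square bracket
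equals $\kappa(X-X_D)$, with $\kappa=U''(X_D)$, plus a remainder of norm
$O(\Omega)$. By eqs.~\eqref{eq:mu} and \eqref{eq:norms}, the right side is thus
$-iD\kappa\mu+O(\Omega^{1/2})$. Equation \eqref{eq:design} says that
$D\kappa=\sqrt{1-g^2}/g$, and we conclude that
\begin{align}
  \label{eq:smoothresult}
  G=\frac{1}{|1-iD\kappa|}+O(\Omega^{1/2})=g(D)+O(\Omega^{1/2})\,.
\end{align}

The channel \eqref{eq:smooth} is a single chamber. Its free energy
$V=-F_\mathrm{b}x-D\ln[2w(x)]$ has $V''=D\Omega\,U''>0$ for all $x$ and $D$.

To obtain two chambers, note that $U=\alpha X^2/2$ on some interval
$|X|\le X_0$ with $X_0<Y(F_\mathrm{b}/D_2)$. On this interval add
$H(X_0^2-X^2)^4$ to $U$, with $H>\alpha/(8X_0^6)$. There
$U'=X[\alpha-8H(X_0^2-X^2)^3]$ has exactly one positive zero, so the width now
has exactly two maxima, separated by one bottleneck. The added term is
nonnegative and vanishes near every $X_D$. Hence
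eqs.~\eqref{eq:laplace}--\eqref{eq:smoothresult} remain valid, and we have
shown the following.

{\it In linear response and at sufficiently low frequency, every continuous
$g:[D_1,D_2]\to[0,1]$ is approximated to any accuracy by a channel with two
chambers and one bottleneck. It is also approximated by a single chamber whose
free energy is strictly convex at all noise strengths.}

Multiple peaks therefore require neither hopping nor an inflection point.
Furthermore, eq.~\eqref{eq:langevin} and $G$ are unchanged when lengths, times
and $D$ are multiplied by a common factor. Rescaled copies of these channels
thus show any desired number of peaks at {\it any} given bias and frequency, in
a correspondingly rescaled noise range.

{\bf Number of peaks. -- }
We finally ask how fast $G$ can rise with the noise strength in an arbitrary
cavity, now allowing $F_\mathrm{b}\ge0$. By eq.~\eqref{eq:linear}, $\mu$
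depends on $D$ only through $\beta$ and $\omega$, so that
\begin{align}
  \label{eq:chain}
  D\,\frac{\mathrm dG}{\mathrm dD}
  =-\omega\,\partial_\omega G-\beta\,\partial_\beta G\,.
\end{align}

For the first term, let $\lambda_n>0$ be the nonzero eigenvalues of
$-\nabla^2-\beta\partial_x$ with reflecting walls. This operator is
self-adjoint with respect to $P_0$. Let $x_n$ be the coefficients of $\tilde x$
in its real orthonormal eigenfunctions. Equation \eqref{eq:linear} gives
$\phi_n=\lambda_nx_n/(\lambda_n+i\omega)$. Hence
$\mu=\sum_n\nu_n\,i\omega/(\lambda_n+i\omega)$, where
$\nu_n=\lambda_nx_n^2\ge0$ and $\sum_n\nu_n=\|\nabla x\|^2=1$. Partial
fractions lead to
\begin{align}
  \label{eq:spectral}
  G^2=\sum_{n,l}\nu_n\nu_l\,\frac{2\lambda_n}{\lambda_n+\lambda_l}\,
  \frac{\omega^2}{\lambda_n^2+\omega^2}\,.
\end{align}
Thus $G>0$ and $\partial_\omega G>0$, a property familiar from the admittance
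of RC networks.

For the second term, eq.~\eqref{eq:linear} with $h=\phi$ shows that
\begin{align*}
  \mu=\langle\bm q\cdot\bm q+i\omega\phi^2\rangle_0\,,
\end{align*}
without complex conjugation. Equation \eqref{eq:linear} also states that this
expression is stationary under variations of $\phi$. Only the weight $P_0$ then
has to be differentiated, and $\partial_\beta P_0=\tilde xP_0$. We obtain the
exact relation
\begin{align}
  \label{eq:dbeta}
  \partial_\beta\mu
  &=\langle\tilde x\,(\bm q\cdot\bm q+i\omega\phi^2)\rangle_0\nonumber\\
  &=\langle(\tilde x+\phi)(q_x-\mu)\rangle_0\,.
\end{align}
The second line uses eq.~\eqref{eq:linear} with $h=\tilde x\phi$, and
$\langle\tilde x+\phi\rangle_0=0$. By eq.~\eqref{eq:norms},
$\|\tilde x+\phi\|\le2\|\tilde x\|$ and
$\|q_x-\mu\|^2=\|q_x\|^2-G^2\le G(1-G)$. Since
$|\partial_\beta G|\le|\partial_\beta\mu|$, eq.~\eqref{eq:chain} becomes
\begin{align}
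  \label{eq:slope}
  \frac{\mathrm dG}{\mathrm dD}
  <\frac{2F_\mathrm{b}\|\tilde x\|}{D^2}\sqrt{G(1-G)}
  \le\frac{F_\mathrm{b}\|\tilde x\|}{D^2}\,.
\end{align}
This holds for every cavity, in every dimension and at every frequency. The
quantity $(F_\mathrm{b}\|\tilde x\|/D)^2$ is the heat capacity of the confined
particle. A Cauchy-Schwarz bound of a similar kind relates the temperature
derivative of correlation functions to the heat capacity in glass formers
\cite{Berthier}.

For $F_\mathrm{b}=0$, eq.~\eqref{eq:slope} shows that $\eta$ decreases strictly
with $D$. No unbiased cavity displays ESR in linear response. This was observed
numerically for two particular shapes in ref.~\cite{Burada_EPJB}, and it agrees
with the amplitude threshold reported for geometric SR \cite{Ghosh_PRL}.

For $F_\mathrm{b}>0$, we say that $G$ has $N$ peaks of contrast $\delta$ if
there are noise strengths $d_0<d_1<\dots<d_{2N}$ in $[D_1,D_2]$ such that each
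$G(d_{2j-1})$ exceeds both $G(d_{2j-2})$ and $G(d_{2j})$ by at least $\delta$.
Integrating eq.~\eqref{eq:slope} over the $N$ intervals $[d_{2j-2},d_{2j-1}]$
gives
\begin{align}
  \label{eq:length}
  N\delta\le\int_{F_\mathrm{b}/D_2}^{F_\mathrm{b}/D_1}
  \|\tilde x\|\,\mathrm d\beta\,.
\end{align}
The integral is the thermodynamic length \cite{Crooks} of the noise range. Now
$\|\tilde x\|^2=\partial_\beta\langle x\rangle_0=-\beta^{-1}\partial_\beta S$,
where $S=-\langle\ln P_0\rangle_0$ is the equilibrium entropy. Also,
$\langle x\rangle_0$ cannot change by more than the length $\ell$ of the cavity
along $x$. The Cauchy-Schwarz inequality therefore yields the two bounds
\begin{align}
  \label{eq:count}
  N^2\delta^2&\le F_\mathrm{b}\,\ell\,(D_1^{-1}-D_2^{-1})\,,\\
  \label{eq:entropy}
  N^2\delta^2&\le[S(D_2)-S(D_1)]\,\ln(D_2/D_1)\,.
\end{align}

The channels \eqref{eq:shape} attain the order of eq.~\eqref{eq:count}. Given
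$0<\delta<1$, put $\varepsilon=(1-\delta)/4$ and
\begin{align*}
  \hat m(\beta)=\varepsilon+(1-2\varepsilon)\sin^2(J\beta)\,,
\end{align*}
with $J$ large. This target has at least
$JF_\mathrm{b}(D_1^{-1}-D_2^{-1})/\pi-2$ peaks of contrast $1-2\varepsilon$,
and $\Lambda\le1+J/\varepsilon$. The constant $C$ in eq.~\eqref{eq:main} does
not depend on the target. The error can therefore be made smaller than
$\varepsilon$ with $\sigma$ proportional to $J$ and $k$ large. The peaks then
keep a contrast $1-4\varepsilon=\delta$, while the length $2L$ is proportional
to $J^2$. We have thus proved the following law.

{\it Fix $F_\mathrm{b}>0$, $\Omega>0$, the noise range and $0<\delta<1$. Let
$N_{\max}(\ell)$ be the largest number of linear-response peaks of contrast
$\delta$ among all cavities of length at most $\ell$. There is a constant
$c_0>0$ such that, for all large $\ell$,}
\begin{align}
  \label{eq:law}
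  c_0\sqrt\ell\le N_{\max}(\ell)\le
  \frac1\delta\sqrt{F_\mathrm{b}\,\ell\,(D_1^{-1}-D_2^{-1})}\,.
\end{align}

The second bound, eq.~\eqref{eq:entropy}, shows what many peaks cost in
entropy. The effective volume $e^S$ explored by the particle must grow across
the noise range by a factor that is exponential in $N^2$. A large separation of
scales, which in eq.~\eqref{eq:shape} comes from the Gaussian envelope, is thus
needed in any design.

{\bf Conclusions. -- }
We have determined which curves of spectral amplification versus noise strength
can be produced by walls and a constant longitudinal force. Without a bias, the
linear response of every cavity decreases with noise. With any nonzero bias,
all continuous curves below $1/\Omega^2$ can be approximated, at finite
amplitude and in the full two-dimensional dynamics. The double ESR of
ref.~\cite{DoubleESR} is one of these curves, and the number two is not a limit
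even for two chambers. What limits the number of pronounced peaks is the size
of the cavity, through the square-root law \eqref{eq:law}.

The upper bound on the number of peaks and the results for one and two chambers
were derived in linear response only, and the best constant in
eq.~\eqref{eq:law} is not determined. Like ref.~\cite{DoubleESR}, we have
treated a point particle without hydrodynamic interactions, which are known to
matter for colloids \cite{Zhu}. Within this model, eqs.~\eqref{eq:shape} and
\eqref{eq:smooth} turn a desired resonance curve directly into the shape of a
wall.

\begin{thebibliography}{99}

\bibitem{gammaitoni}
  \Name{Gammaitoni L., H\"anggi P., Jung P., and Marchesoni F.}
  \REVIEW{Rev. Mod. Phys.}{70}{1998}{223}.

\bibitem{Burada_PRL}
  \Name{Burada P.S., Schmid G., Reguera D., Vainstein M.H., Rubi J.M.,
  and H\"anggi P.}
  \REVIEW{Phys. Rev. Lett.}{101}{2008}{130602}.

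\bibitem{Burada_EPJB}
  \Name{Burada P.S., Schmid G., Reguera D., Rubi J.M., and H\"anggi P.}
  \REVIEW{Eur. Phys. J. B}{69}{2009}{11}.

\bibitem{DoubleESR}
  \Name{Burada P.S., Schmid G., Reguera D., Rubi J.M., and H\"anggi P.}
  \REVIEW{EPL}{87}{2009}{50003}.

\bibitem{Ghosh_PRL}
  \Name{Ghosh P.K., Marchesoni F., Savel'ev S.E., and Nori F.}
  \REVIEW{Phys. Rev. Lett.}{104}{2010}{020601}.

\bibitem{Ghosh_PRE}
  \Name{Ghosh P.K., Glavey R., Marchesoni F., Savel'ev S.E., and Nori F.}
  \REVIEW{Phys. Rev. E}{84}{2011}{011109}.

\bibitem{Asymmetric}
  {\it Dynamics of Brownian particles in asymmetric confinement: Insights into
  Entropic Stochastic Resonance}, arXiv:2408.09587 (2024).

\bibitem{Zhu}
  \Name{Zhu Q., Zhou Y., Marchesoni F., and Zhang H.P.}
  \REVIEW{Phys. Rev. Lett.}{129}{2022}{098001}.

\bibitem{Vilar}
  \Name{Vilar J.M.G. and Rub\'i J.M.}
  \REVIEW{Phys. Rev. Lett.}{78}{1997}{2882}.

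\bibitem{Jung91}
  \Name{Jung P. and H\"anggi P.}
  \REVIEW{Phys. Rev. A}{44}{1991}{8032}.

\bibitem{Zwanzig}
  \Name{Zwanzig R.}
  \REVIEW{J. Phys. Chem.}{96}{1992}{3926}.

\bibitem{Reguera_PRE}
  \Name{Reguera D. and Rub\'i J.M.}
  \REVIEW{Phys. Rev. E}{64}{2001}{061106}.

\bibitem{Lifson}
  \Name{Lifson S. and Jackson J.L.}
  \REVIEW{J. Chem. Phys.}{36}{1962}{2410}.

\bibitem{BLP}
  \Name{Bensoussan A., Lions J.-L., and Papanicolaou G.}
  {\it Asymptotic Analysis for Periodic Structures}
  (North-Holland, Amsterdam) 1978.

\bibitem{Dechant}
  \Name{Dechant A. and Sasa S.-i.}
  \REVIEW{Phys. Rev. E}{97}{2018}{062101}.

\bibitem{Berthier}
  \Name{Berthier L., Biroli G., Bouchaud J.-P., Cipelletti L., El Masri D.,
  L'H\^ote D., Ladieu F., and Pierno M.}
  \REVIEW{Science}{310}{2005}{1797}.

\bibitem{Crooks}
  \Name{Crooks G.E.}
  \REVIEW{Phys. Rev. Lett.}{99}{2007}{100602}.

\end{thebibliography}
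\end{document}
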